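\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{Consensus and Misinformation in Social Networks:\\ Short Proofs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We give short, self-contained proofs of the main results of Acemoglu, Ozdaglar and ParandehGheibi on societies with forceful agents. Almost sure consensus follows from a maximum principle applied to a single meeting. The bounds on misinformation follow from one linear identity, evaluated at suitable test vectors. We need no estimates on products of matrices and no perturbation theory for Markov chains, and several constants improve. One of the original inequalities is false when every agent can meet every other agent. We prove it as stated for all other networks, and with the best possible constant in that case.

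\section{Introduction}

A society that pools information by pairwise averaging eventually learns the mean of its members' initial beliefs. If some members can change the beliefs of others while keeping their own, two questions arise: does the society still reach agreement, and how far from the mean can it end up?

Acemoglu, Ozdaglar and ParandehGheibi \cite{AOP} answer both. Their main convergence result (Theorem 1, complemented by Theorem 2) says that beliefs converge to a random consensus. Their main quantitative results (Theorems 5 and 6) bound its expected bias in terms of the connectivity of the network.\footnote{All theorem numbers and corrections refer to the June 2009 arXiv version of \cite{AOP}.} The first proof rests on five lemmas about products of matrices. The second uses Schweitzer's perturbation formula \cite{Sch} and estimates the series for the fundamental matrix term by term.

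We present three groups of proofs. First, we obtain convergence by looking at a worst initial condition. Among the belief vectors that maximize the expected long-run disagreement, we take one with the fewest zero entries. Unless the maximum is zero, a single meeting produces a contradiction. The argument involves no explicit constants.

Second, we obtain the bounds directly from the stationarity equation for the consensus weights, without solving it. Testing it against the indicator of a level set gives Theorem 5 of \cite{AOP}. Testing it against the excess influence vector gives Theorem 6 in one line. Part (b) of Theorem 5 needs an extra factor of two when the meeting graph is complete. An example shows that this change is unavoidable.

Third, the same identity gives the first passage time formula, a corrected formula for essential edges, and the conductance bound of \cite{AOP}. We do not revisit the commute time estimates or the clustering algorithm of that paper.

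Our paper is related to the literature on random consensus. The convergence statement is a case of the criteria of Tahbaz-Salehi and Jadbabaie \cite{TJ} and Fagnani and Zampieri \cite{FZ}. The usual proof constructs a block of updates that occurs with positive probability, estimates how much it contracts the range of beliefs, and shows that such blocks recur. Touri and Nedi\'c \cite{TN} instead use a supermartingale, built from a stationary vector of the mean matrix.\footnote{The short argument in \cite{SCH} claims to need no assumption on the diagonal entries. Uniformly random permutation matrices, an example found in \cite{TN}, show that the claim fails in that generality.} Our proof needs neither a contracting block nor a stationary vector, although it gives no rate of convergence. Its ingredients are familiar: the maximum principle for harmonic functions \cite{LPW}, and the device of tracking which coordinates are extreme, used for deterministic consensus by Moreau \cite{Mor} and by Chevalier, Hendrickx and Jungers \cite{CHJ}. We have not seen them combined in this way.

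Our paper is also related to work on the sensitivity of stationary distributions; see Cho and Meyer \cite{CM} and Como and Fagnani \cite{CF}. Our identity is the linear equation behind Schweitzer's formula. Balancing flow across a cut is classical \cite{Kel}, and summing over sorted level sets is a technique of Aldous and Fill \cite{AF} that \cite{AOP} applies to commute times. Here we apply these ideas to the consensus weights themselves.

Section \ref{model} recalls the model. Section \ref{conv} proves convergence, and Section \ref{global} proves the global bounds. Section \ref{local} treats the location of forceful agents, and Section \ref{concl} concludes.

\medskip
\noindent\textbf{Notation and Terminology:} Vectors are columns and a prime denotes transposition. We write $e_i$ for the $i$th unit vector and $e$ for the all-ones vector. A vector is \emph{stochastic} if its entries are nonnegative and sum to one, and a matrix is stochastic if its rows are. Logarithms are natural.

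\section{Belief Evolution}\label{model}

\subsection{Description of the Environment}

The agents are $\mathcal N=\{1,\dots,n\}$, with $n\ge2$. Their beliefs at time $k$ form a vector $x(k)\in\mathbb R^n$, and the underlying state is $\theta=\frac1n e'x(0)$. Fix $\epsilon\in(0,1/2]$. In each time slot, independently of the past, a uniformly chosen agent $i$ meets agent $j$ with probability $p_{ij}$. The meeting has one of three outcomes.
\begin{itemize}
\item[(i)] With probability $\beta_{ij}$, both agents adopt $(x_i+x_j)/2$.
\item[(ii)] With probability $\alpha_{ij}$, agent $i$ adopts $\epsilon x_i+(1-\epsilon)x_j$ and agent $j$ keeps $x_j$.
\item[(iii)] With probability $\gamma_{ij}=1-\alpha_{ij}-\beta_{ij}$, nothing changes.
\end{itemize}
We call (i) and (ii) \emph{exchanges}. Agent $j$ is \emph{forceful} if $\alpha_{ij}>0$ for some $i$.

\subsection{Assumptions}

The standing assumptions are those of \cite{AOP}. Let $\mathcal E=\{(i,j)\mid p_{ij}>0\}$ be the set of \emph{links}.

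\begin{assumption}
The matrix $(p_{ij})$ is stochastic and has zero diagonal.
\end{assumption}
\begin{assumption}\label{connect}
The directed graph $(\mathcal N,\mathcal E)$ is strongly connected.
\end{assumption}
\begin{assumption}\label{interact}
Every link $(i,j)$ has $\alpha_{ij}+\beta_{ij}>0$.
\end{assumption}

We write $d$ for the diameter of $(\mathcal N,\mathcal E)$. Thus $d=1$ exactly when this graph is complete.

\subsection{Social Network and Influence Matrices}

Outcomes (i) and (ii) multiply the belief vector by the stochastic matrices
\[
A_{ij}=I-\tfrac12(e_i-e_j)(e_i-e_j)',\qquad J_{ij}=I-(1-\epsilon)e_i(e_i-e_j)'.
\]
Hence $x(k+1)=W(k)x(k)$, where the $W(k)$ are i.i.d.\ stochastic matrices. As in \cite{AOP}, we write their mean as $\tilde W=T+D$, where
\[
T=\frac1n\sum_{i,j}p_{ij}\big[(1-\gamma_{ij})A_{ij}+\gamma_{ij}I\big],\qquad
D=\frac1n\sum_{i,j}p_{ij}\alpha_{ij}(J_{ij}-A_{ij}).
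\]
The \emph{social network matrix} $T$ is symmetric and stochastic, with
\[
T_{ij}=\frac{p_{ij}(1-\gamma_{ij})+p_{ji}(1-\gamma_{ji})}{2n}\qquad(i\ne j).
\]
Call $\{i,j\}$ an \emph{edge} if $i\neq j$ and $T_{ij}>0$, that is, if $(i,j)$ or $(j,i)$ is a link. The edges form a connected graph of diameter at most $d$. By symmetry of $T$,
\begin{equation}\label{form}
y'(I-T)z=\sum_{\text{edges }\{l,m\}}T_{lm}(y_l-y_m)(z_l-z_m).
\end{equation}
In particular, only constant vectors lie in the kernel of $I-T$, and the second largest eigenvalue $\lambda_2(T)$ is less than one.

\section{Convergence}\label{conv}

The two theorems of this section are Theorems 1 and 2 of \cite{AOP}.

\begin{theorem}\label{consensus}
There is a random stochastic vector $\pi$ such that, with probability one,
\[
\lim_{k\to\infty}x_i(k)=\bar x:=\pi'x(0)\qquad\text{for all }i\text{ and all }x(0).
\]
\end{theorem}

\begin{proof}
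The intervals $[\min_i x_i(k),\max_i x_i(k)]$ are nested. Let $g(x)$ be the expected length of their intersection when $x(0)=x$. Stochastic matrices do not increase the max norm, so $|g(x)-g(y)|\le2\|x-y\|_\infty$ and $g$ is continuous. Linearity, and conditioning on the first meeting, give
\begin{equation}\label{g}
g(sx+te)=s\,g(x)\quad(s\ge0,\ t\in\mathbb R),\qquad\qquad g(x)=E\big[g(W(0)x)\big].
\end{equation}

Suppose that the maximum $G$ of $g$ on $[0,1]^n$ is positive, and choose a maximizer $x$ with the fewest zero entries. It is not constant. It has a zero entry, since otherwise stretching it to span $[0,1]$ would increase $g$. So Assumption \ref{connect} gives a link $(i,j)$ with $x_i=0<x_j$. By Assumption \ref{interact}, the first meeting is an exchange along this link with positive probability. Both beliefs are then positive and no other belief moves, so $W(0)x$ has fewer zeros and $g(W(0)x)<G$. Since $g(W(0)x)\le G$ always, (\ref{g}) gives $g(x)<G$, a contradiction.

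Hence $g$ vanishes on the cube, and by (\ref{g}) everywhere. The intervals therefore shrink to a point almost surely. Let $\pi_h\ge0$ be this point when $x(0)=e_h$. By linearity the limit is $\pi'x(0)$ for every $x(0)$, and the choice $x(0)=e$ gives $\pi'e=1$.
\end{proof}

The proof applies to any i.i.d.\ stochastic matrices with positive diagonals and irreducible mean. A positive diagonal creates no new zeros, and the event $[W(0)]_{ij}>0$ removes one.

\begin{theorem}\label{mean}
Let $\bar\pi=E[\pi]$. Then $E[\bar x]=\bar\pi'x(0)$ and $\tilde W^k\to e\bar\pi'$. Consequently $\bar\pi$ is the unique stochastic vector with $\bar\pi'\tilde W=\bar\pi'$.
\end{theorem}

\begin{proof}
The first claim is immediate. Independence and bounded convergence give $\tilde W^kx(0)=E[x(k)]\to e\bar\pi'x(0)$ for every $x(0)$. Letting $k\to\infty$ in $\tilde W^{k+1}=\tilde W^k\tilde W$ gives stationarity. Any stationary stochastic vector $v$ satisfies $v'=v'\tilde W^k\to\bar\pi'$.
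\end{proof}

\section{Global Limits on Misinformation}\label{global}

Define the \emph{excess influence} $u$ and the \emph{average influence} $a$ by
\[
u=\bar\pi-\frac1n e,\qquad a=\frac1n\sum_{i,j}p_{ij}\alpha_{ij}.
\]
Then $e'u=0$, and the expected bias is $E[\bar x]-\theta=u'x(0)$.

\subsection{Preliminary Results}

All the remaining results come from the following identity.

\begin{lemma}\label{balance}
Let $f_{ij}=\frac{p_{ij}\alpha_{ij}}{2n}\big((1-2\epsilon)\bar\pi_i+\bar\pi_j\big)$. For every $z\in\mathbb R^n$,
\begin{equation}\label{id}
u'(I-T)z=\sum_{i,j}f_{ij}(z_j-z_i)\le\frac a2\Big(\max_l z_l-\min_l z_l\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $e'T=e'$ and $\bar\pi'(T+D)=\bar\pi'$, we have $u'(I-T)=\bar\pi'D$. The equality now follows from
\[
(J_{ij}-A_{ij})z=(z_j-z_i)\big[(\tfrac12-\epsilon)e_i+\tfrac12e_j\big].
\]
For $i\ne j$ we have $0\le(1-2\epsilon)\bar\pi_i+\bar\pi_j\le1$. So the $f_{ij}$ are nonnegative and sum to at most $a/2$.
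\end{proof}

Call $S\subset\mathcal N$ an \emph{upper set} if $u_l\ge u_m$ whenever $l\in S$ and $m\notin S$. Taking $z$ to be its indicator and using (\ref{form}), we obtain
\begin{equation}\label{cut}
\sum_{l\in S,\ m\notin S}T_{lm}(u_l-u_m)\le\frac a2,
\end{equation}
where every term on the left is nonnegative.

\subsection{Main Results}

Following \cite{AOP}, let
\[
\chi=\min_{(i,j)\in\mathcal E}T_{ij},\qquad \delta=(1-n\chi^d)^{1/d}.
\]
There are at least $n-1$ edges, and their weights sum to at most $1/2$. Hence $0<\chi\le\frac1{2(n-1)}$ and $0\le\delta<1$.

\begin{theorem}\label{deltabd}
\leavevmode
\begin{itemize}
\item[(a)] We have $\displaystyle\Big\|\bar\pi-\frac1ne\Big\|_\infty\le\frac{a}{2(1-\delta)}$.
\item[(b)] If $d\ge2$, then $\displaystyle\big|E[\bar x]-\theta\big|\le\frac{a}{2(1-\delta)}\|x(0)\|_\infty$. If $d=1$, this holds with the right side doubled.
\end{itemize}
\end{theorem}

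\begin{proof}
Let $S=\{l\mid u_l>0\}$ and $\Delta=\sum_{l\in S}u_l=-\sum_{m\notin S}u_m$. Then $\|u\|_\infty\le\Delta$ and $|u'x(0)|\le2\Delta\|x(0)\|_\infty$. It suffices to show that $(1-\delta)\Delta$ is at most $a/2$ if $d=1$, and at most $a/4$ if $d\ge2$.

Put $K=a/(2\chi)$. By (\ref{cut}), the differences $u_l-u_m$ along the edges leaving an upper set sum to at most $K$. The sum over all pairs across $S$ is
\begin{equation}\label{pairs}
\sum_{l\in S,\ m\notin S}(u_l-u_m)=n\Delta.
\end{equation}
\begin{itemize}
\item If $d=1$, every pair is an edge, so $n\Delta\le K$. Since $1-\delta=n\chi$, this case is done.
\item If $d=2$, then on one of the two sides of the cut every agent has a neighbor across it; otherwise two agents would be at distance at least three. One crossing edge for each agent on that side already contributes at least $\Delta$. So $\Delta\le K$.
\item If $d\ge3$, note that an edge with $u_l>u_m$ leaves the upper set $\{h\mid u_h>u_m\}$, so $u_l-u_m\le K$. Each of the at most $n^2/4$ terms in (\ref{pairs}) is thus at most $dK$. So $\Delta\le ndK/4$.
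\end{itemize}
When $d\ge2$ we have $n\ge3$, so $\chi\le\frac14$, $n\chi\le\frac34$ and $\delta^d\ge\frac34$. Therefore
\[
1-\delta=\frac{n\chi^d}{1+\delta+\dots+\delta^{d-1}}\le\frac{\chi^{d-1}}{d}.
\]
Thus $(1-\delta)\Delta$ is at most $\chi K/2=a/4$ if $d=2$, and at most $n\chi^2K/4\le a/8$ if $d\ge3$.
\end{proof}

The next theorem is Theorem 6 of \cite{AOP}, improved by a factor of $\sqrt2$.

\begin{theorem}\label{l2bd}
We have $\displaystyle\Big\|\bar\pi-\frac1ne\Big\|_2\le\frac{a}{\sqrt2\,(1-\lambda_2(T))}$.
\end{theorem}

\begin{proof}
Take $z=u$ in (\ref{id}). Since $u$ is orthogonal to $e$,
\[
(1-\lambda_2(T))\|u\|_2^2\le u'(I-T)u\le\frac a2\Big(\max_lu_l-\min_lu_l\Big)\le\frac a{\sqrt2}\|u\|_2.\qedhere
\]
\end{proof}

Theorem \ref{deltabd} is Theorem 5 of \cite{AOP}, except that part (b) is asserted there without the doubling for $d=1$. The proof there uses $|u'x|\le\|u\|_\infty\|x\|_\infty$, which does not hold in general. The following example shows that the doubling is needed for every $n$.

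\begin{example}\textbf{(Complete Graphs)}
Let $\epsilon=1/2$, $0<s<1$, and $p_{ij}=1/(n-1)$ for $i\ne j$. For distinct $i,j<n$ put $\beta_{ij}=1/2$. For $i<n$ put $\alpha_{in}=1-s$ and $\beta_{ni}=s$. All other $\alpha$'s and $\beta$'s are zero.

Every edge has weight $\chi=\frac1{2n(n-1)}$, and $a=(1-s)/n$. The off-diagonal entries of $\tilde W$ equal $s\chi$ in row $n$ and $\chi$ elsewhere. Hence $\bar\pi$ is proportional to $(s,\dots,s,1)$, and
\[
u_n=\frac{(n-1)(1-s)}{n(1+(n-1)s)}=\frac1{1+(n-1)s}\cdot\frac a{2(1-\delta)}.
\]
For $x(0)=(-1,\dots,-1,1)$ the bias is $2u_n$, which violates the undoubled bound whenever $s<1/(n-1)$. For instance, $n=2$ and $s=1/2$ give a bias of $1/3$ against a bound of $1/4$. Letting $s\to0$ shows that both parts of Theorem \ref{deltabd} are sharp for $d=1$. With $n=2$ it also shows that Theorem \ref{l2bd} is sharp.
\end{example}

\section{Connectivity of Forceful Agents and Misinformation}\label{local}

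This section is not needed for the results above. It shows that Lemma \ref{balance} also accounts for the location of forceful agents.

\subsection{Mean First Passage Times}

Let $m_{lk}$ be the expected time for the Markov chain with transition matrix $T$ to reach $k$ from $l$, with $m_{kk}=0$. The following is Theorem 7(a) of \cite{AOP}.

\begin{theorem}\label{passage}
For every agent $k$,
\[
\bar\pi_k-\frac1n=\frac1{2n^2}\sum_{i,j}p_{ij}\alpha_{ij}\big((1-2\epsilon)\bar\pi_i+\bar\pi_j\big)(m_{ik}-m_{jk}).
\]
\end{theorem}

\begin{proof}
Let $z_l=m_{lk}$. Conditioning on the first step gives $[(I-T)z]_l=1$ for $l\ne k$. The entries of $(I-T)z$ sum to zero, so $(I-T)z=e-ne_k$. The left side of (\ref{id}) is therefore $-nu_k$.
\end{proof}

Suppose that $\alpha_{ij}>0$ for only one ordered pair $(i,j)$. The theorem then gives $n\bar\pi_i=1-f_{ij}m_{ji}$ and $n\bar\pi_j=1+f_{ij}m_{ij}$. Substituting these into the definition of $f_{ij}$ and solving yields
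\begin{equation}\label{single}
u_k=\frac{p_{ij}\alpha_{ij}(1-\epsilon)}{n(n^2-\zeta)}(m_{ik}-m_{jk}),\qquad
\zeta=\frac{p_{ij}\alpha_{ij}}2\big(m_{ij}-(1-2\epsilon)m_{ji}\big).
\end{equation}
With several such pairs, the same substitution gives a coupled linear system with one unknown for each pair.

\subsection{Forceful Essential Edges}

\begin{theorem}\label{bridge}
Suppose that $\alpha_{ij}>0$ for only one ordered pair $(i,j)$, and that deleting the edge $\{i,j\}$ splits the network in two. Then $\bar\pi$ is constant on each part, and
\[
(1-\tau)\bar\pi_j=\big(1+(1-2\epsilon)\tau\big)\bar\pi_i,\qquad\text{where }\tau=\frac{p_{ij}\alpha_{ij}}{2nT_{ij}}.
\]
\end{theorem}

\begin{proof}
By (\ref{id}), $(I-T)u=f_{ij}(e_j-e_i)$. The indicator $y$ of the part containing $j$ satisfies $(I-T)y=T_{ij}(e_j-e_i)$. Hence $u-(f_{ij}/T_{ij})y$ is constant, and
$\bar\pi_j-\bar\pi_i=f_{ij}/T_{ij}=\tau\big((1-2\epsilon)\bar\pi_i+\bar\pi_j\big)$.
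\end{proof}

Together with $e'\bar\pi=1$, this determines $\bar\pi$. It confirms the conclusion of Theorem 8 of \cite{AOP} that agents on the same side have equal influence. The denominators printed in that theorem and in Theorem 7(b) are incorrect, however, and should be replaced using Theorem \ref{bridge} and (\ref{single}).

\begin{example}\textbf{(A Path)}
Let $n=3$, $\epsilon=1/2$, $p_{12}=p_{32}=1$ and $p_{21}=p_{23}=1/2$. Put $\alpha_{12}=1$, and let $\beta=1$ on the other three links. Then $\tau=2/3$ and $\bar\pi=(1,3,3)/7$, so $u_2=2/21$. Both printed formulas give $2/27$.
\end{example}

\subsection{Information Bottlenecks}

The minimum normalized cut value of $T$ is
\[
\rho=\min_{\emptyset\ne S\subsetneq\mathcal N}\ \frac{n}{|S|(n-|S|)}\sum_{l\in S,\ m\notin S}T_{lm}.
\]
Our last result is Theorem 9 of \cite{AOP}, improved by a factor of four.

\begin{theorem}
We have $\displaystyle\Big\|\bar\pi-\frac1ne\Big\|_\infty\le\frac{a(1+\log n)}{2\rho}$.
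\end{theorem}

\begin{proof}
Label the agents so that $u_1\ge\dots\ge u_n$. Every difference across the upper set $\{1,\dots,k\}$ is at least $u_k-u_{k+1}$, so (\ref{cut}) gives $u_k-u_{k+1}\le\frac{an}{2\rho k(n-k)}$. Since $e'u=0$,
\[
u_1=\sum_{k=1}^{n-1}\frac{n-k}n(u_k-u_{k+1})\le\frac a{2\rho}\sum_{k=1}^{n-1}\frac1k\le\frac{a(1+\log n)}{2\rho}.
\]
The same bound holds for $-u_n=\sum_{k=1}^{n-1}\frac kn(u_k-u_{k+1})$.
\end{proof}

\section{Conclusions}\label{concl}

We have derived the main results of \cite{AOP} from the effect of a single meeting. The expected long-run disagreement is unchanged on average by one meeting, and a maximum principle forces it to vanish. The expected consensus is unchanged as well, which gives the stationarity equation for $\bar\pi$. Testing that equation against level sets, against the excess influence, and against first passage times gives the cut bounds, the spectral bound, and the exact formulas.

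These bounds concern only the mean of the consensus. It would be useful to know whether equally direct arguments control its fluctuations.

\end{document}
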